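\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hyphens]{url}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\ev}{\mathsf{ev}}
\DeclareMathOperator{\im}{im}

\title{A Fiberwise Construction of the Atiyah--Hirzebruch\\
and Serre Spectral Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper gives a short construction, in homotopy type theory, of the
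Atiyah--Hirzebruch and Serre spectral sequences for cohomology:
\begin{align*}
E_2^{p,q}=\tilde H^p(X;\lambda x.\,\pi_{-q}(Yx))
  &\Rightarrow \tilde H^{p+q}(X;\lambda x.\,Yx),\\
E_2^{p,q}=H^p(X;\lambda x.\,H^q(Fx;Y))
  &\Rightarrow H^{p+q}((x:X)\times Fx;Y).
\end{align*}
They are the main results of van Doorn's dissertation
\cite[Theorems 5.4.10 and 5.4.12]{vD}, where they were obtained and formalized
in joint work with Avigad, Awodey, Buchholtz, Rijke and Shulman. We prove them
in the same generality. The base and the fibers are arbitrary types, and the
coefficients are truncated spectra, which may be twisted and need not be
bounded below. Neither choice nor excluded middle is used. The argument also
gives the variant for untruncated spectra \cite[Theorem 5.4.16]{vD}.

The idea of filtering by the Postnikov tower of the coefficients goes back to
Maunder \cite{Maunder}; see also \cite{Wu}. Shulman \cite{Shulman} brought it to
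type theory, and the dissertation follows his plan. One forms a tower of spectra
of sections, identifies its fibers, takes the long exact sequences of homotopy
groups of the spectrum maps, and repeatedly derives the resulting exact couple.
We know of no other construction in type theory. In particular, Kryazhev's
recent proof of multiplicativity \cite{Kryazhev} builds on this one.

We keep the Postnikov tower and change the order of the operations. Loop spaces
have two roles here: they shift degrees, and they provide addition. If sections
are taken first, the two roles have to be matched with each other, naturally and
in every degree. This is the purpose of spectrum maps and their long exact
sequences. We keep the roles apart instead. Everything that shifts a degree,
including the connecting map, is done in the fibers. Addition comes from the
single functor
\[
h(T)\defeq\pi_2\big((x:X)\to^* Tx\big)
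\]
on families of pointed types, which is applied last. This suffices because
$\tilde H^n(X;Y)$ is $h(Y_{n+2})$ for every integer $n$. As a result:
\begin{itemize}
\item No map of spectra occurs in the proof, and neither does the long exact
  sequence of homotopy groups. The exactness we need is that $h$ sends a
  three-term fiber sequence to a three-term exact sequence.
\item All maps of the exact couple are values of $h$. They are therefore
  homomorphisms, and there are no signs to correct.
\item We never need the equivalence that exchanges loops and pointed sections
  to be natural.
\end{itemize}

This arrangement is the contribution of the paper; the ingredients are
classical. Lemma~\ref{lem:fiber} is the beginning of the Puppe sequence, treated
in type theory in \cite{AKL} and \cite[Section 8.4]{HoTT}. Fiber sequences of
coefficients are a standard source of exact sequences in cohomology
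\cite[Section 2.3]{NSS}, and reasoning from half-exactness alone is in the
spirit of Dold \cite{Dold}. We replace derived couples by the explicit cycles
and boundaries found in \cite[XI.5]{MacLane}, \cite{Boardman} and
\cite[Section 2.2]{Peschke}. We prove all of these steps, so that the argument
can be compared with the original as a whole.

\subsubsection*{Contents}

Section~\ref{sec:prelim} fixes notation and lists the facts that we quote.
Section~\ref{sec:homotopy} proves the exactness of $h$ and identifies the
Postnikov layers of a pointed type. Section~\ref{sec:serre} constructs the
spectral sequences.

\section{Preliminaries}\label{sec:prelim}

We work in the type theory of \cite{HoTT}, writing $(x:X)\to Tx$ and
$(x:X)\times Tx$ for dependent functions and pairs. We freely use the elementary
theory of equivalences and $n$-types from that book, and subgroups and quotients
of abelian groups. Images of homomorphisms are defined by mere existence.

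\subsection{Pointed Types}

Basepoints are written $\star$. Maps and equivalences between pointed types are
pointed, and equations between them are equations of pointed maps. The
\emph{fiber} of $f:U\to V$ is $\fib_f\defeq(u:U)\times(fu=\star)$, with first
projection $\pr$.

Call $f$ \emph{strict} if $f\star\equiv\star$ and $f$ is pointed by $\refl$.
Path induction reduces any construction on a general pointed map to the strict
case. By function extensionality, the same holds for a family of pointed maps.
For strict $f$ we identify $\Omega f$ with the strict map $\ap_f$.

If $X$ has basepoint $x_0$ and $T$ is a family of pointed types over $X$, the
type $(x:X)\to^*Tx$ of \emph{pointed sections} is
\[
\Gamma T\defeq\big(\tau:(x:X)\to Tx\big)\times(\tau x_0=\star).
\]
It is the fiber of the evaluation map $\ev_{x_0}$. The operation $\Gamma$ is
functorial in families of pointed maps; a strict family $f$ acts by
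$\Gamma f(\tau,\alpha)\defeq(f\circ\tau,\ap_f\alpha)$. Hence
\[
h(T)\defeq\pi_2(\Gamma T)\equiv\|\Omega^2\Gamma T\|_0
\]
is a functor to abelian groups. Operations on pointed types are applied to
families pointwise, so that $\Omega T$ means $\lambda x.\,\Omega(Tx)$.

\subsection{Truncations}

We put $\|T\|_m\defeq\unit$ for $m\le-2$. For every integer $m$ there are maps
$\eta_m:T\to\|T\|_m$ and $t_m:\|T\|_m\to\|T\|_{m-1}$ with
$t_m\circ\eta_m\equiv\eta_{m-1}$. Besides the universal property of truncation,
we use two facts.
\begin{itemize}
\item[(T1)] The map $\|y=z\|_m\to(\eta_{m+1}y=\eta_{m+1}z)$ induced by
  $\ap_{\eta_{m+1}}$ is an equivalence \cite[Theorem 7.3.12]{HoTT}.
\item[(T2)] The fibers of $\eta_m$ are $m$-connected
  \cite[Corollary 7.5.8]{HoTT}. We need this only for untruncated spectra.
\end{itemize}
For pointed $T$, (T1) gives equivalences
$\varepsilon_m:\|\Omega T\|_m\simeq\Omega\|T\|_{m+1}$, and
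\begin{equation}\label{eq:loop}
\varepsilon_m\circ\eta_m=\Omega\eta_{m+1},\qquad
\varepsilon_{m-1}\circ t_m=\Omega t_{m+1}\circ\varepsilon_m.
\end{equation}
The first equation defines $\varepsilon_m$. The second follows from the
universal property, since both sides become $\Omega\eta_m$ after precomposition
with $\eta_m$.

\subsection{Eilenberg--MacLane Spaces and Cohomology}

Let $A$ be an abelian group. Then $K(A,0)\defeq A$. The type $K(A,1)$ is the
$1$-type generated by a point and a homomorphism $\sigma$ from $A$ to the loops
at that point. For $m\ge2$ one sets $K(A,m)\defeq\|\Sigma K(A,m-1)\|_m$, and the
unit of $\Sigma\dashv\Omega$ induces $\sigma:K(A,m-1)\to\Omega K(A,m)$. For
$m\ge1$ we have the following.
\begin{itemize}
\item[(K1)] $K(A,m)$ is connected, and $\sigma:K(A,m-1)\to\Omega K(A,m)$ is an
  equivalence.
\item[(K2)] Given a pointed $m$-type $T$ and a map $e:K(A,m-1)\to\Omega T$,
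  which is a homomorphism if $m=1$, we get $\varphi:K(A,m)\to T$ with
  $\Omega\varphi\circ\sigma=e$.
\end{itemize}
Here (K2) is the recursion principle of $K(A,m)$. Fact (K1) is due to Licata and
Finster \cite{LF}, and for $m\ge3$ it is an instance of the Freudenthal
suspension theorem \cite[Theorem 8.6.4]{HoTT}. It is already needed to state the
results, since it makes $HA$ below a spectrum.

A \emph{spectrum} $Y$ consists of pointed types $Y_n$ for $n:\Z$ and
equivalences $Y_n\simeq\Omega Y_{n+1}$. Its homotopy groups are
$\pi_s(Y)\defeq\pi_2(Y_{2-s})$. It is \emph{$\ell$-truncated} if $Y_n$ is an
$(n+\ell)$-type whenever $n+\ell\ge-1$; the lower levels are then contractible.
The spectrum $HA$ has levels $K(A,n)$ for $n\ge0$ and $\unit$ for $n<0$.

\begin{defn}\label{def:cohomology}
Let $Y$ be a family of spectra over $X$, and write $Y_n$ for
$\lambda x.\,(Yx)_n$. The \emph{unreduced cohomology} of $X$ and, for pointed
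$X$, its \emph{reduced cohomology} are
\[
H^n(X;Y)\defeq\pi_2\big((x:X)\to Y_{n+2}\,x\big),\qquad
\tilde H^n(X;Y)\defeq h(Y_{n+2}).
\]
Coefficients in a family $A$ of abelian groups mean coefficients in
$\lambda x.\,H(Ax)$.
\end{defn}

These are the groups of \cite[Definition 5.4.2]{vD}, with the homotopy group of
a spectrum unfolded according to \cite[Definition 5.3.4]{vD}.

\section{Homotopy Theory}\label{sec:homotopy}

\subsection{Fiber Sequences}

We call $F\xrightarrow{g}U\xrightarrow{f}V$ a \emph{fiber sequence} if we are
given $e:F\simeq\fib_f$ with $\pr\circ e=g$. By univalence we may then assume
that $(F,g)$ is $(\fib_f,\pr)$. In the next two proofs every equivalence is
strict and commutes judgmentally with the strict maps to the middle term. The
required equations of pointed maps therefore hold by reflexivity.

Both proofs rest on one formula. For strict $f$ and $(u,\gamma):\fib_f$ there is
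an equivalence
\begin{equation}\label{eq:paths}
\big((u,\gamma)=\star\big)\;\simeq\;(\alpha:u=\star)\times(\ap_f\alpha=\gamma).
\end{equation}
Its first component is $\ap_\pr$. Its second is defined by path induction, so
that $\refl\mapsto(\refl,\refl)$. It is an equivalence because the sum of either
side over all $(u,\gamma)$ is contractible.

\begin{lem}\label{lem:fiber}
For every $f:U\to V$ there is a map $\delta$ such that any three consecutive
terms of
\[
\Omega\fib_f\xrightarrow{\Omega\pr}\Omega U\xrightarrow{\Omega f}\Omega V
\xrightarrow{\delta}\fib_f\xrightarrow{\pr}U\xrightarrow{f}V
\]
form a fiber sequence. In particular, $\Omega$ preserves fiber sequences.
\end{lem}
\begin{proof}
Assume that $f$ is strict and put $\delta\gamma\defeq(\star,\gamma)$. The map
$\gamma\mapsto((\star,\gamma),\refl)$ is an equivalence
$\Omega V\simeq\fib_\pr$, because $(u:U)\times(u=\star)$ is contractible. Next,
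\eqref{eq:paths} gives
\[
\fib_\delta\simeq(\gamma:\Omega V)\times(\alpha:\Omega U)\times(\ap_f\alpha=\gamma),
\]
and $\alpha\mapsto(\ap_f\alpha,\alpha,\refl)$ is an equivalence from $\Omega U$
to the right side. Finally, \eqref{eq:paths} at the basepoint reads
$\Omega\fib_f\simeq\fib_{\Omega f}$.
\end{proof}

\begin{lem}\label{lem:sections}
$\Gamma$ sends a family of fiber sequences to a fiber sequence.
\end{lem}
\begin{proof}
Let $f:U\to V$ be a strict family of maps. We map both $\Gamma\fib_f$ and
$\fib_{\Gamma f}$ by equivalences over $\Gamma U$ to
\[
\big((\tau,\alpha):\Gamma U\big)\times
\big(\nu:(x:X)\to f(\tau x)=\star\big)\times(\ap_f\alpha=\nu x_0).
\]
An element of $\Gamma\fib_f$ consists of $\tau$, $\nu$ and a path
$(\tau x_0,\nu x_0)=\star$. Formula \eqref{eq:paths} turns this path into
$\alpha$ and the last equation.

An element of $\fib_{\Gamma f}$ consists of $(\tau,\alpha)$ and a path
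$(f\circ\tau,\ap_f\alpha)=\star$ in the fiber of $\ev_{x_0}$. Formula
\eqref{eq:paths} turns this path into $\beta:f\circ\tau=\star$ together with
$\ap_{\ev_{x_0}}\beta=\ap_f\alpha$. Reverse the latter path, and use function
extensionality to replace $\beta$ by $\nu\defeq\lambda x.\,\ap_{\ev_x}\beta$.
\end{proof}

\begin{cor}\label{cor:five}
Every family of pointed maps $f:U\to V$ over $X$ gives an exact sequence of
abelian groups
\[
h(\Omega U)\xrightarrow{h(\Omega f)}h(\Omega V)\xrightarrow{h(\delta)}h(\fib_f)
\xrightarrow{h(\pr)}h(U)\xrightarrow{h(f)}h(V).
\]
\end{cor}
\begin{proof}
The functor $\|{-}\|_0$ sends fiber sequences to exact sequences of pointed
sets. Indeed, by (T1) the class of $u$ lies in the kernel of $\|g\|_0$ just when
there merely is a path $gu=\star$, that is, a point of $\fib_g$ over $u$. Since
$\Gamma$ and $\Omega$ preserve fiber sequences, $h$ sends families of fiber
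sequences to exact sequences. Now apply Lemma~\ref{lem:fiber} over each $x:X$.
\end{proof}

\subsection{Postnikov Layers}

For a pointed type $T$, let $L_mT$ be the fiber of
$t_m:\|T\|_m\to\|T\|_{m-1}$. The map in the next lemma is built as in
\cite[Definition 4.2.1]{vD}. We recognize it as an equivalence one loop at a
time, as is done for deloopings in \cite[Section 2]{Warn}.

\begin{lem}\label{lem:layer}
If $m\ge1$ and $\pi_m(T)$ is abelian, we have an equivalence
$K(\pi_m(T),m)\simeq L_mT$.
\end{lem}
\begin{proof}
The type $L_mT$ is an $m$-type, being the fiber of a map of $m$-types. It is
also connected. To show that $(w,\gamma):L_mT$ is merely equal to $\star$, we
may assume that $w$ is $\eta_mz$, and by (T1) that $\gamma$ is
$\ap_{\eta_{m-1}}\alpha$ with $\alpha:z=\star$. Induction on $\alpha$ then makes
$(w,\gamma)$ the basepoint.

We use induction on $m$, for all $T$ at once. Write $A\defeq\pi_m(T)$. We first
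give an equivalence $e:K(A,m-1)\simeq\Omega L_mT$. If $m=1$, then
$\Omega\pr:\Omega L_1T\to\Omega\|T\|_1$ is an equivalence by
Lemma~\ref{lem:fiber}, since $\Omega\|T\|_0$ is contractible. Both $\Omega\pr$
and $\varepsilon_0$ preserve concatenation, so
$e\defeq(\Omega\pr)^{-1}\circ\varepsilon_0$ is a group isomorphism. If $m>1$,
then $A\cong\pi_{m-1}(\Omega T)$. The induction hypothesis, \eqref{eq:loop} and
Lemma~\ref{lem:fiber} give, in this order,
\[
K(A,m-1)\simeq L_{m-1}\Omega T\simeq\fib_{\Omega t_m}\simeq\Omega L_mT.
\]

Now (K2) gives $\varphi:K(A,m)\to L_mT$, and $\Omega\varphi$ is an equivalence
by (K1). As the domain is connected, $\ap_\varphi$ is an equivalence on every
identity type. As the codomain is connected, $\varphi$ is surjective. A
surjective embedding is an equivalence.
\end{proof}

The proof constructs the equivalence as a function of $T$, so the lemma applies
to families without any choice.

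\section{The Serre Spectral Sequence}\label{sec:serre}

\subsection{Spectral Sequences}

\begin{defn}
A \emph{spectral sequence} has abelian groups $E_r^{p,q}$ for $r\ge2$ and
$p,q:\Z$, homomorphisms $d_r:E_r^{p,q}\to E_r^{p+r,q-r+1}$ with
$d_r\circ d_r=0$, and isomorphisms of $E_{r+1}$ with the cohomology of
$(E_r,d_r)$. It \emph{converges} to groups $G^n$, written
$E_2^{p,q}\Rightarrow G^{p+q}$, if the following hold.
\begin{itemize}
\item For each $(p,q)$ the differentials into and out of $E_r^{p,q}$ vanish for
  large $r$. The eventual value is called $E_\infty^{p,q}$.
\item For each $n$ there are integers $a\le b$, groups $Q_s$ with $Q_a=0$ and
  $Q_b\cong G^n$, and short exact sequences
  \[
  0\to E_\infty^{n+s,-s}\to Q_s\to Q_{s-1}\to0\qquad(a<s\le b).
  \]
  For all other $s$ the group $E_\infty^{n+s,-s}$ is trivial.
\end{itemize}
\end{defn}

This is the notion of convergence in \cite[Section 5.1]{vD}.

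\subsection{Exact Couples}

The hypothesis \eqref{eq:couple} below is an exact couple in the sense of Massey
\cite{Massey}. We write down all of its pages at once.

\begin{lem}\label{lem:algebra}
Suppose that for all $n,s:\Z$ we have exact sequences of abelian groups
\begin{equation}\label{eq:couple}
D^{n-1}_s\xrightarrow{i}D^{n-1}_{s-1}\xrightarrow{j}C^n_s
\xrightarrow{k}D^n_s\xrightarrow{i}D^n_{s-1}.
\end{equation}
\begin{enumerate}
\item There is a spectral sequence with $E_2^{n+s,-s}=C^n_s$.
\item Suppose also that we have homomorphisms $\rho_s:G^n\to D^n_s$ with
  $i\circ\rho_s=\rho_{s-1}$, and integers $a_n,b_n$ such that $D^n_s=0$ for
  $s\le a_n$ and $\rho_s$ is an isomorphism for $s\ge b_n$. Then the spectral
  sequence converges to $G$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $r\ge2$ define two subgroups of $C^n_s$:
\[
Z_r\defeq k^{-1}\big(\im(i^{r-2}:D^n_{s+r-2}\to D^n_s)\big),\qquad
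B_r\defeq j\big(\ker(i^{r-2}:D^{n-1}_{s-1}\to D^{n-1}_{s-r+1})\big).
\]
The $B_r$ increase, the $Z_r$ decrease, and
$B_r\subseteq\im j=\ker k\subseteq Z_r$. Put $E_r^{n+s,-s}\defeq Z_r/B_r$. For
$r=2$ this is $C^n_s$. For $c\in Z_r$ define
\[
d_r[c]\defeq[ju],\qquad\text{where } u:D^n_{s+r-2}\text{ and } i^{r-2}u=kc.
\]
Here $ju$ lies in $C^{n+1}_{s+r-1}$, so the bidegree is $(r,1-r)$. Two choices
of $u$ differ by an element of $\ker i^{r-2}$ and so give the same class. Hence
the mere existence of $u$ suffices, by unique choice. The class is additive in
$c$. It vanishes when $c\in\im j$, for then we can take $u=0$. Thus $d_r$ is
well defined on $Z_r/B_r$, and $d_r\circ d_r=0$.

We have $d_r[c]=0$ if and only if $u$ can be altered by an element of
$\ker i^{r-2}$ so as to lie in $\ker j=\im i$. This says that
$kc\in\im i^{r-1}$, so $\ker d_r=Z_{r+1}/B_r$. An element $u$ occurs for some
$c$ if and only if $i^{r-2}u\in\im k=\ker i$. This says that $i^{r-1}u=0$, so
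$\im d_r=B_{r+1}/B_r$. The cohomology of $d_r$ is therefore $Z_{r+1}/B_{r+1}$.

(2) Fix $n$ and put $Q_s\defeq\im\rho_s$. Once $s+r-2\ge b_n$ we have
$Z_r=k^{-1}(Q_s)$. Once $s-r+1\le a_{n-1}$ we have $B_r=\im j=\ker k$. From then
on $Z_r$ and $B_r$ are constant, so the differentials at this position vanish,
and $k$ induces
\[
E_\infty^{n+s,-s}=k^{-1}(Q_s)/\ker k\;\cong\;Q_s\cap\im k=Q_s\cap\ker i.
\]
This is the kernel of the surjection $i:Q_s\to Q_{s-1}$. We have $Q_s=0$ for
$s\le a_n$ and $Q_s\cong G^n$ for $s\ge b_n$, and the kernel is trivial unless
$a_n<s\le b_n$. Take $a\defeq a_n$ and $b\defeq\max(a_n,b_n)$.
\end{proof}

\subsection{Spectral Sequences for Cohomology}

Following \cite[Definition 5.4.14]{vD}, a pointed type $X$ satisfies \emph{weak
pointed choice} if we have a natural number $d$ such that $\Gamma T$ is
connected for every family $T$ of $d$-connected pointed types over $X$.

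\begin{thm}[Atiyah--Hirzebruch spectral sequence]\label{thm:AH}
For every pointed type $X$ and every family $Y$ of spectra over $X$ there is a
spectral sequence with
\[
E_2^{p,q}=\tilde H^p(X;\lambda x.\,\pi_{-q}(Yx)).
\]
It converges to $\tilde H^{p+q}(X;Y)$ in each of the following cases:
\begin{enumerate}
\item[(a)] for some integer $\ell$, every $Yx$ is $\ell$-truncated;
\item[(b)] $X$ satisfies weak pointed choice.
\end{enumerate}
\end{thm}
\begin{proof}
For $n,s:\Z$ write $m\defeq n+s+2$, and define
\[
G^n\defeq h(Y_{n+2}),\qquad
D^n_s\defeq h(\|Y_{n+2}\|_m),\qquad
C^n_s\defeq h(L_mY_{n+2}),
\]
with $i\defeq h(t_m)$ and $\rho_s\defeq h(\eta_m)$. Then
$G^n\equiv\tilde H^n(X;Y)$ and $i\circ\rho_s=\rho_{s-1}$.

\emph{Existence.} Apply Corollary~\ref{cor:five} to
$t_m:\|Y_{n+2}\|_m\to\|Y_{n+2}\|_{m-1}$. By \eqref{eq:loop} and the equivalence
$Y_{n+1}\simeq\Omega Y_{n+2}$, the family of maps $\Omega t_m$ is identified
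with $t_{m-1}:\|Y_{n+1}\|_{m-1}\to\|Y_{n+1}\|_{m-2}$. The first map in the
corollary thus becomes $i:D^{n-1}_s\to D^{n-1}_{s-1}$, and we obtain
\eqref{eq:couple}. Lemma~\ref{lem:algebra}(1) gives the spectral sequence.

\emph{The second page.} We have $E_2^{p,q}=h(L_{p+2}Y_{p+q+2})$. If $p\ge0$,
then over each point of $X$
\[
\pi_{p+2}(Y_{p+q+2})\cong\pi_2(\Omega^pY_{p+q+2})\cong\pi_2(Y_{q+2})=\pi_{-q}(Y).
\]
So Lemma~\ref{lem:layer} gives
\[
E_2^{p,q}\cong h\big(K(\pi_{-q}(Y),p+2)\big)
=\tilde H^p(X;\lambda x.\,\pi_{-q}(Yx)).
\]
If $T$ is a family of $1$-types, then $\Gamma T$ is a $1$-type and $h(T)=0$.
Hence for $p<0$ both $E_2^{p,q}$ and the cohomology group are trivial.

\emph{Convergence.} We check the hypotheses of Lemma~\ref{lem:algebra}(2). Since
$h$ vanishes on $1$-types, we can take $a_n\defeq-n-1$. In case (a) the map
$\eta_m:Y_{n+2}\to\|Y_{n+2}\|_m$ is an equivalence for $s\ge\ell$, so we can
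take $b_n\defeq\ell$.

In case (b) take $b_n\defeq d-n$. Lemma~\ref{lem:sections} for the map
$\unit\to W$ gives $\Omega\Gamma W\simeq\Gamma\Omega W$ for every family $W$. If
$W$ is $(d+2)$-connected, then $\Omega^2W$ is $d$-connected by (T1), so
$h(W)\simeq\|\Gamma\Omega^2W\|_0$ is trivial. Let $s\ge b_n$, so that
$m\ge d+2$. By (T2), $h$ vanishes on the fibers of $\eta_m$ and $\eta_{m+1}$.
Corollary~\ref{cor:five} for $\eta_m$ on $Y_{n+2}$ shows that $\rho_s$ is
injective. The same corollary for $\eta_{m+1}$ on $Y_{n+3}$ shows that
$h(\Omega\eta_{m+1})$ is surjective, and \eqref{eq:loop} identifies this map
with $\rho_s$.
\end{proof}

\begin{cor}\label{cor:unreduced}
For every type $X$ and every family $Y$ of $\ell$-truncated spectra over $X$,
\[
E_2^{p,q}=H^p(X;\lambda x.\,\pi_{-q}(Yx))\Rightarrow H^{p+q}(X;Y).
\]
\end{cor}
\begin{proof}
Extend $Y$ to $X+\unit$ by the trivial spectrum, and take the new point as
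basepoint. Pointed sections over $X+\unit$ are the same as sections over $X$, so
this is Theorem~\ref{thm:AH}(a).
\end{proof}

\begin{thm}[Serre spectral sequence]\label{thm:serre}
For every type $X$, every family of types $F$ over $X$ and every
$\ell$-truncated spectrum $Y$,
\[
E_2^{p,q}=H^p(X;\lambda x.\,H^q(Fx;Y))\Rightarrow H^{p+q}((x:X)\times Fx;Y).
\]
The same holds if $Y$ is a family of $\ell$-truncated spectra over
$(x:X)\times Fx$, restricted to $Fx$ on the left side.
\end{thm}
\begin{proof}
We prove the second statement. Put $(Y'x)_n\defeq(y:Fx)\to Y_n(x,y)$. By
function extensionality $Y'x$ is a spectrum, and it is $\ell$-truncated. By
definition $\pi_{-q}(Y'x)=H^q(Fx;Y)$, and currying gives
$H^n(X;Y')\cong H^n((x:X)\times Fx;Y)$. Apply Corollary~\ref{cor:unreduced} to
$Y'$.
\end{proof}

\begin{rmk}
Abelian groups form a $1$-type, so the family $\lambda x.\,H^q(Fx;Y)$ factors
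through $\|X\|_1$. If $X$ is pointed and simply connected, the second page is
therefore $H^p(X;H^q(Fx_0;Y))$.
\end{rmk}

\section*{Conclusion}

The two spectral sequences follow from four elementary lemmas and the facts
quoted in Section~\ref{sec:prelim}. The table shows what has become of each part
of the original proof.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{0.52\textwidth}|p{0.38\textwidth}|}\hline
\textbf{In \cite{vD}} & \textbf{Here}\\ \hline
The long exact sequence of homotopy groups, with its sign corrections and
reindexing (Theorem 4.1.1)
& Three fiber computations (Lemma~\ref{lem:fiber})\\ \hline
Fibers of spectrum maps, and the splicing of infinitely many long exact
sequences (Section 5.3)
& Not needed\\ \hline
Truncation of spectra (Lemma 5.4.7)
& The equations \eqref{eq:loop}\\ \hline
Maps between spectra of sections, using the naturality of
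$\Omega\Gamma\simeq\Gamma\Omega$ (Lemma 5.4.9)
& Only the statement about fibers of pointed maps
(Lemma~\ref{lem:sections})\\ \hline
Identification of the layers by Whitehead's principle and a long exact sequence
(Theorem 4.2.4, Lemma 5.4.8)
& One induction (Lemma~\ref{lem:layer})\\ \hline
Derived couples, their exactness and their stabilization (Section 5.2)
& The classical $Z_r$ and $B_r$ (Lemma~\ref{lem:algebra})\\ \hline
\end{tabular}
\end{center}

Unlike the proof in \cite{vD}, the present one has not been checked in a proof
assistant. We have also not compared the differentials of the two constructions,
which the statements do not require. Such a comparison, including signs, would
be needed to transfer the product formulas of \cite{Kryazhev}.

\end{document}
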